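\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact effects of linear mode coupling on two-mode lasing in non-uniform cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a cavity with a non-uniform dielectric constant, the gain medium couples the modes linearly. We solve the problem of two-frequency lasing of mode doublets to all orders in this coupling and in the field, for arbitrary profiles of the dielectric constant and the pump, when the inversion is slow. The two-frequency state is unique, burns exactly the same hole as the uncoupled modes, and exists if and only if an explicit inequality holds. The coupling can therefore only delay the second threshold. For a fast inversion the conclusion is reversed: a closed formula for Lamb's coupling parameter shows that pumping generically drives it below unity.
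\end{abstract}

\maketitle

\paragraph{Introduction}
Random lasers and other microstructured lasers often have resonances that overlap in space and lie well within one homogeneous line. Whether two such resonances can lase together is the simplest question about their interaction. It became an experimental one when coupled pairs of lasing peaks were seen in scattering dye films \cite{Cao}. Lamb's theory \cite{Lamb} answers it through a ratio $C$ of cross- to self-saturation coefficients: stable coexistence requires $C<1$.

Deych \cite{Deych} pointed out that when the dielectric constant $\epsilon({\bf r})$ is non-uniform, the gain medium mixes the cavity modes already in the linear approximation, so that $C$ depends on pumping. Using third-order theory, he found numerically that $C$ falls with pumping for three profiles $\epsilon({\bf r})$, and proposed that the mixing promotes two-mode lasing. The same mixing can also lock the two frequencies \cite{Locking}, which has the opposite effect.

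Later theories removed the restriction to third order. The steady-state ab initio laser theory (SALT) \cite{Tureci,Ge} and the diagrammatic theory \cite{Zaitsev} include saturation to all orders, and their extensions treat near-degeneracy and population pulsations \cite{Burkhardt,Gao}. When the mode profiles change with pumping, however, these equations are solved numerically. The analytic single-pole solution of SALT \cite{Ge} keeps each profile at its threshold shape. Models that follow the deformation analytically either assign one saturable gain to each resonator \cite{GeEl,Benzaouia,Gao26}, which omits hole burning inside it, or use the sinusoidal modes of a ring \cite{Ring}. To our knowledge, no exact condition for two-mode lasing is known that includes both the deformation and an arbitrary pattern of hole burning.

The objective of this paper is to derive that condition. For a stationary inversion we obtain it at any pump, for any number of doublets. We then find the saturation coefficients at the two-mode threshold in closed form for any inversion lifetime. This proves the decrease of $C$ for general profiles and shows that its passage through unity requires population pulsations. Finally, an example shows that a third nearby mode can invalidate the latter conclusion.

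\paragraph{Laser equations and normal modes of a non-uniform cavity}
Let $f_k({\bf r})$ be finitely many real, bounded modes of a finite cavity, with frequencies $\omega_k$ and $\int\epsilon f_jf_k\,d{\bf r}=\delta_{jk}$. The field envelope is $E=\sum_ka_kf_k$. As in Ref.~\cite{Deych}, all frequencies lie deep within the homogeneous line and the dispersion of the susceptibility is neglected. We take its value at the line center. Eliminating the polarization and projecting the wave equation on $f_k$ gives
\begin{gather}
\dot a=A[n]\,a,\qquad \tau\dot n=D-n-n|E|^2,\label{eq:model}\\
A=-iH+M,\qquad M_{jk}=\int nf_jf_k\,d{\bf r}-L_{jk}.\nonumber
\end{gather}
Here $H={\rm diag}(\omega_k)$, the inversion $n({\bf r},t)$ is expressed as a gain rate, $\tau$ is its lifetime, and $D({\bf r})\ge0$ is a bounded pump. The loss matrix $L$ is real, symmetric and positive definite, and need not be diagonal. We assume that the functions $f_k^2$ are linearly independent on the pumped region. Even a uniform inversion couples the modes, because $\int f_jf_k\,d{\bf r}$ lacks the weight $\epsilon$.

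Consider a doublet with splitting $\Delta=\omega_1-\omega_2>0$, and measure frequencies from its center. With $g_k=M_{kk}$ and $m=M_{12}$,
\begin{equation}
A=\begin{pmatrix}g_1-i\Delta/2&m\\ m&g_2+i\Delta/2\end{pmatrix}.
\end{equation}
Put $\bar g=(g_1+g_2)/2$ and $z=(g_1-g_2)/2$. The eigenvalues are $\bar g\pm(\sigma-i\rho)$, where $\sigma\ge0$ and $(\sigma-i\rho)^2=(z-i\Delta/2)^2+m^2$. Thus $\sigma\rho=z\Delta/2$ and $\sigma^2-\rho^2=z^2-\Delta^2/4+m^2$. Eliminating $\rho$, we find
\begin{equation}\label{eq:sigma}
(\sigma^2-z^2)(\sigma^2+\Delta^2/4)=\sigma^2m^2,
\end{equation}
so that $\sigma\ge|z|$. This has two consequences.

First, the larger growth rate is at least $\max(g_1,g_2)$. The coupling never raises the first threshold, as was found in Ref.~\cite{Deych} for very unequal losses.

Second, the two eigenvalues are imaginary and distinct if and only if
\begin{equation}\label{eq:two}
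g_1=g_2=0,\qquad |\eta|<1,\qquad \eta\equiv2m/\Delta .
\end{equation}
They then equal $\mp i\Omega/2$, with $\Omega=\sqrt{\Delta^2-4m^2}$, and $A$ has the familiar form of a parity-time symmetric dimer \cite{GeEl}, although the cavity has no symmetry. Define $b$ by $\tanh2b=\eta$, and let $c=\cosh b$, $s=\sinh b$, and $w=c^2+s^2=\Delta/\Omega$. The eigenvectors are $u_1=(c,is)^T$ and $u_2=(-is,c)^T$. They obey $u_j^Tu_k=\delta_{jk}$ and have the Petermann factor $K=(u_j^\dagger u_j)^2=w^2$. The corresponding fields are
\begin{equation}\label{eq:psi}
\psi_1=cf_1+isf_2,\qquad \psi_2=cf_2-isf_1 .
\end{equation}
The admixture is in quadrature, so neither $|\psi_j|^2$ contains the interference term $f_1f_2$. This holds for the saturated inversion as well, and it makes the non-linear problem solvable.

\paragraph{Second threshold and intensities to all orders}
Let the spectrum consist of single modes and doublets. We assume that different groups are separated by much more than the gain and loss rates, and drop the elements of $M$ between them. All groups still share the inversion. For one doublet nothing is dropped.

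In the stationary-inversion limit used in SALT, a steady state is a set of lines with distinct frequencies and intensities $I_j>0$. Their fields $\psi_j$ correspond to eigenvectors of $A[n]$ with imaginary eigenvalues, where
\begin{equation}\label{eq:salt}
n=\frac{D}{1+S},\qquad S=\sum_jI_j|\psi_j|^2,
\end{equation}
and no eigenvalue of $A[n]$ has a positive real part. We call a doublet dark, locked or split when it emits zero, one or two lines.

Take a steady state without locked doublets. By Eqs.~(\ref{eq:two}) and (\ref{eq:psi}), a split doublet has $g_1=g_2=0$ and contributes $p_1f_1^2+p_2f_2^2$ to $S$, with
\begin{equation}\label{eq:p}
p_1=c^2I_1+s^2I_2,\qquad p_2=s^2I_1+c^2I_2 .
\end{equation}
A dark doublet has $p_1=p_2=0$, and $g_1,g_2\le0$ by Eq.~(\ref{eq:sigma}). A single mode has $p_k=I_k$ and $g_k=0$ if it lases, and $p_k=0$, $g_k\le0$ otherwise. Altogether, $S=\sum_kp_kf_k^2$ and
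\begin{equation}\label{eq:kkt}
p_k\ge0,\qquad g_k\le0,\qquad p_kg_k=0 .
\end{equation}
The coupling has disappeared: these are the classical equations of a laser with fixed modes \cite{Tang}. Moreover, $g_k=\partial\Phi/\partial p_k$, where
\begin{equation}\label{eq:phi}
\Phi(p)=\int D\ln\Big(1+\sum_kp_kf_k^2\Big)d{\bf r}-\sum_kL_{kk}p_k .
\end{equation}
The Hessian $-\int Df_j^2f_k^2(1+S)^{-2}d{\bf r}$ is negative definite, and $\Phi\to-\infty$ at large $p$. Hence Eq.~(\ref{eq:kkt}) has exactly one solution, the maximum of $\Phi$ on $p\ge0$.

Conversely, start from this maximum. It fixes $n$, and with it the coupling within each doublet,
\begin{equation}\label{eq:m}
m=\int\frac{Df_1f_2\,d{\bf r}}{1+\sum_kp_kf_k^2}-L_{12}.
\end{equation}
If $p_1,p_2>0$ and $|\eta|<1$, then Eq.~(\ref{eq:two}) holds, and the fields (\ref{eq:psi}) reproduce $S$ precisely when
\begin{equation}\label{eq:I}
I_{1,2}=\frac{\Omega}{2\Delta}(p_1+p_2)\pm\frac{p_1-p_2}{2}.
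\end{equation}
Both intensities are positive if and only if
\begin{equation}\label{eq:main}
|m|\,(p_1+p_2)<\Delta\sqrt{p_1p_2}.
\end{equation}
This inequality already implies $p_1,p_2>0$ and $|\eta|<1$. We have proved the main result.

\emph{There is at most one steady state without locked doublets. It exists if and only if, at the maximum of $\Phi$, every doublet either satisfies Eq.~(\ref{eq:main}) or has $p_1=p_2=0$ and no growing eigenvalue. Its inversion equals that of the uncoupled laser, and its fields and intensities are given by Eqs.~(\ref{eq:psi}) and (\ref{eq:I}).}

In particular, the total generated power, proportional to $\int nS\,d{\bf r}=\sum_kL_{kk}p_k$, is unaffected by the coupling, however strongly the modes are deformed.

From here on we consider one doublet. Two-mode lasing is then equivalent to Eq.~(\ref{eq:main}), whereas for $m=0$ it requires only $p_1p_2>0$. \emph{For every $\epsilon({\bf r})$ and $D({\bf r})$, the linear coupling can only shrink the domain of two-mode lasing.} The second line appears only when the weaker-to-stronger intensity ratio of the uncoupled laser exceeds $(\Delta-\Omega)/(\Delta+\Omega)$.

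This restriction survives at strong pumping. Let $D=D_0F({\bf r})$ and $p=D_0y$. The equations $g_k=0$ become
\begin{equation}\label{eq:y}
\int\frac{Ff_k^2\,d{\bf r}}{D_0^{-1}+y_1f_1^2+y_2f_2^2}=L_{kk}.
\end{equation}
Suppose that they have a positive solution at $D_0^{-1}=0$. In one dimension this is so if each mode has a node where the other is non-zero and near which $F$ is bounded away from zero. Indeed, $\int Ff_2^2/f_1^2$ and $\int Ff_1^2/f_2^2$ then diverge. The ratio of the two integrals in Eq.~(\ref{eq:y}) therefore takes all positive values as $y_2/y_1$ varies, and the scale of $y$ fixes their size.

The Jacobian of Eq.~(\ref{eq:y}) is negative definite and, by dominated convergence, continuous down to $D_0^{-1}=0$. By the implicit function theorem, $y$ and $m$ have limits as $D_0\to\infty$. These define a critical splitting $\Delta_\infty=|m|(y_1+y_2)/\sqrt{y_1y_2}$. At all sufficiently strong pumps, two-mode lasing is present if $\Delta>\Delta_\infty$ and absent if $\Delta<\Delta_\infty$.

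Next we ask whether a dark or locked state can coexist with the split one. Let it have amplitudes $a_k$, set $q_k=|a_k|^2$ and $X+iY=2a_1a_2^*$, and mark its other quantities by primes. Then $S'=q_1f_1^2+q_2f_2^2+Xf_1f_2$, and $g_k'\le0$ by Eq.~(\ref{eq:sigma}). Stationarity of $q_k$ and $Y$ gives
\begin{equation}\label{eq:lock}
2g_k'q_k+m'X=0,\qquad \Delta X=(g_1'+g_2')Y .
\end{equation}
Since $n$ decreases with $S$, we have $\int(n'-n)(S'-S)\,d{\bf r}\le0$. By Eqs.~(\ref{eq:two}) and (\ref{eq:lock}), this reads
\begin{equation}\label{eq:mono}
|g_1'|p_1+|g_2'|p_2\le mX ,
\end{equation}
with equality only if $S'=S$ on the pumped region.

If $X=0$, equality holds. Then $n'=n$ and $q=p$, and $a$ is a multiple of $u_1$ or $u_2$. This contradicts Eq.~(\ref{eq:p}) with $I_1,I_2>0$.

If $X\ne0$, put $e=|g_1'|q_1=|g_2'|q_2$. The left side of Eq.~(\ref{eq:mono}) is at least $2e\sqrt{p_1p_2/(q_1q_2)}$. Since $|Y|\le2\sqrt{q_1q_2}$, Eq.~(\ref{eq:lock}) gives $\Delta|X|\le2e(q_1+q_2)/\sqrt{q_1q_2}$. Combining these bounds, we obtain $|m|(q_1+q_2)\ge\Delta\sqrt{p_1p_2}$. On the other hand, the power balance gives $\ell(q_1+q_2)\le\int n'S'\,d{\bf r}<\int D\,d{\bf r}$, where $\ell$ is the least eigenvalue of $L$.

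\emph{The split state is therefore the only steady state whenever}
\begin{equation}
|m|\int D\,d{\bf r}\le\ell\,\Delta\sqrt{p_1p_2}.
\end{equation}
For $L_{jk}=\ell\delta_{jk}$, Eq.~(\ref{eq:y}) yields $\ell(y_1+y_2)\to\int F\,d{\bf r}$. In that case the condition holds at strong pumping for every $\Delta>\Delta_\infty$.

The split state also persists when the inversion is allowed to oscillate. We seek a solution $a=e^{-i\nu t}v(\varphi)$ of Eq.~(\ref{eq:model}), with $\varphi=\Omega't$ and with $v$ and $n$ of period $2\pi$. Put $U=1+|E|^2$ and $\lambda=1/(\Omega'\tau)$. The periodic inversion is
\begin{equation}
n(\varphi)=\frac{\lambda D\int_0^{2\pi}\exp\big(-\lambda\int_{\varphi-\xi}^{\varphi}U\big)\,d\xi}{1-\exp\big(-\lambda\int_0^{2\pi}U\big)} .
\end{equation}
It is smooth in $v$ and $\lambda$, including at $\lambda=0$, where it equals $D$ divided by the average of $U$. The remaining equation is
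\begin{equation}\label{eq:per}
(\Omega'\partial_\varphi-i\nu-A[n])v=0.
\end{equation}
At $1/\tau=0$ it is solved by $\nu=\Omega/2$, $\Omega'=\Omega$, and $v=\sqrt{I_1}u_1+\sqrt{I_2}u_2e^{i\varphi}$. We fix the two free phases by requiring $u_1^Tv_0$ and $u_2^Tv_1$ to be real, where $v_k$ are the harmonics of $v$. The linearization in $(v,\nu,\Omega')$, from $C^1$ to $C^0$, is then a Fredholm operator of index zero.

Its kernel is trivial. Since $\delta n$ is independent of $\varphi$, the harmonics $k\ne0,1$ are non-resonant and vanish. The harmonics $0$ and $1$ require ${\rm Re}\,u_j^T\delta M\,u_j=0$, that is, $c^2\delta g_1=s^2\delta g_2$ and $c^2\delta g_2=s^2\delta g_1$. Hence $\delta g_k=0$. The eigenvectors thus vary within the family (\ref{eq:psi}), and $\delta S=\sum_k\delta p_kf_k^2$. The Hessian of $\Phi$ is invertible, so $\delta g_k=0$ forces $\delta p=0$. It follows in turn that $\delta n$, $\delta m$, $\delta\nu$, $\delta\Omega'$, $\delta I_j$ and $\delta v$ vanish.

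By the implicit function theorem, \emph{Eq.~(\ref{eq:main}) guarantees an exact beating solution of the time-dependent equations for all sufficiently large $\tau$, which tends to the split state as $\tau\to\infty$.}

\paragraph{Saturation coefficients and dynamics near threshold}
Now let $\tau$ be arbitrary. Third-order theory is asymptotically exact when both modes are close to threshold, so we expand about a point where $A[D]$ satisfies Eq.~(\ref{eq:two}).

Equations (\ref{eq:model}) are a smooth system for $a$ and the bounded function $n$. At $a=0$, $n=D$, the only eigenvalue off the imaginary axis is $-1/\tau$. The nearby dynamics therefore reduces to a locally attracting center manifold \cite{Haragus}. On it $E=Z_1\psi_1+Z_2\psi_2$ and, up to terms of fourth order,
\begin{equation}
\frac nD=1-\sum_j|Z_j\psi_j|^2-2\,{\rm Re}\frac{Z_1Z_2^*\psi_1\psi_2^*}{1-i\Omega\tau}.
\end{equation}
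We insert this in the field equation and project on $u_j^T$. Because $\Omega\ne0$, all cubic terms other than $Z_j|Z_k|^2$ are non-resonant and can be removed by a change of variables. For $I_j=|Z_j|^2$ and small growth rates $\alpha_j$, the result is
\begin{gather}
\dot I_j=2I_j\Big(\alpha_j-\sum_k\theta_{jk}I_k\Big),\qquad\theta_{jj}={\rm Re}\,W_{jj},\label{eq:rate}\\
\theta_{12,21}={\rm Re}\Big[\Big(1+\frac1{1\mp i\Omega\tau}\Big)W_{12,21}\Big],\nonumber
\end{gather}
with $W_{jk}=\int D\psi_j^2|\psi_k|^2d{\bf r}$.

Lamb's parameter is $C=\theta_{12}\theta_{21}/(\theta_{11}\theta_{22})$. An equilibrium with $I_1,I_2>0$ has the Jacobian $-2\,{\rm diag}(I_j)\,\theta$. For $\theta_{11},\theta_{22}>0$ it is a sink if $C<1$ and a saddle if $C>1$. Sufficiently close to threshold, hyperbolic equilibria of these amplitude equations correspond to solutions of the full system with the same orbital stability \cite{Kuznetsov}. A small change of the unsaturated $g_k$ produces $\alpha_1=c^2g_1-s^2g_2$ and $\alpha_2=c^2g_2-s^2g_1$, so the two growth rates can be set independently by the losses.

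To evaluate the coefficients, define
\begin{gather*}
\beta_k=\int Df_k^4\,d{\bf r},\qquad\theta_0=\int Df_1^2f_2^2\,d{\bf r},\\
J_k=\int Df_1f_2f_k^2\,d{\bf r},\qquad \beta_{1,2}=\bar\beta\pm d .
\end{gather*}
Let $x=(w-w^{-1})/2$, so that
\begin{equation}
x^2=\frac{(K-1)^2}{4K}=\frac{\eta^4}{4(1-\eta^2)}.
\end{equation}
We have $c^4-s^4=w$, $c^4+s^4=w\sqrt{1+x^2}$, and $2c^2s^2=wx$. Substitution of Eq.~(\ref{eq:psi}) gives
\begin{align}
{\rm Re}\,W_{11,22}&=w\big(\bar\beta\pm d\sqrt{1+x^2}\big),\nonumber\\
{\rm Re}\,W_{12,21}&=w(\theta_0\pm xd),\nonumber\\
{\rm Im}\,W_{12}&=2cs\,(s^2J_1+c^2J_2),\nonumber\\
{\rm Im}\,W_{21}&=-2cs\,(c^2J_1+s^2J_2).
\end{align}
This determines $C$ for every $\tau$. For fast and for slow inversion the imaginary parts drop out, and
\begin{equation}\label{eq:C}
C=\zeta\,\frac{\theta_0^2-x^2d^2}{\beta_1\beta_2-x^2d^2},\qquad
\zeta=\begin{cases}4,&\Omega\tau\to0,\\1,&\Omega\tau\to\infty.\end{cases}
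\end{equation}

The case $\zeta=4$ corresponds to the frequency-independent non-linear coefficients of Ref.~\cite{Deych}. To follow the dependence on pumping, put $D=D_0F$ and $V_{jk}=\int Ff_jf_k\,d{\bf r}$. Keep both modes at threshold with diagonal losses $L_{kk}=D_0V_{kk}$. The common factor $D_0$ of the integrals cancels in Eq.~(\ref{eq:C}), so the pump enters only through $\eta=2D_0V_{12}/\Delta$. As it grows, $x$ increases from zero and diverges at the exceptional point $|\eta|=1$. The Cauchy--Schwarz inequality gives $\theta_0^2<\beta_1\beta_2$, and hence
\begin{equation}
\frac{\partial C}{\partial(x^2)}=-\zeta d^2\,\frac{\beta_1\beta_2-\theta_0^2}{(\beta_1\beta_2-x^2d^2)^2}\le0 .
\end{equation}
\emph{For every profile with $V_{12}\ne0$ and $\beta_1\ne\beta_2$, the parameter (\ref{eq:C}) decreases strictly with pumping and tends to $-\infty$ before the exceptional point is reached. For all other profiles it is constant.}

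Suppose that the inversion is fast and that the uncoupled modes exclude each other, $4\theta_0^2>\beta_1\beta_2$. For a profile of the first kind, $C$ crosses unity exactly once, at
\begin{equation}
x^2d^2=(4\theta_0^2-\beta_1\beta_2)/3 .
\end{equation}
It vanishes at the larger value $x^2d^2=\theta_0^2$. At the still larger value $x^2d^2=\beta_1\beta_2$, one self-saturation coefficient changes sign and the onset of that mode becomes subcritical. Between the first and the last of these points, stable two-mode lasing occurs in an open sector of small growth rates. This establishes the mechanism proposed in Ref.~\cite{Deych}.

For slow inversion, Eq.~(\ref{eq:C}) gives $C<1$ whenever both self-saturation coefficients are positive, so no crossing occurs. The decrease of $C$ is consistent with the shrinking domain (\ref{eq:main}), because the coupling also magnifies the difference of the growth rates: $\alpha_1-\alpha_2=w(g_1-g_2)$. For non-orthogonal modes, a smaller $C$ need not favor coexistence.

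The isolation of the doublet is essential for the bound $C<1$. Consider three modes, each equal to one on its own cell of unit volume and zero elsewhere, with a pump $D_0$ on the first two cells. The vectors
\[
u_1=(1+i,\,1,\,1-i)^T,\quad u_2=(1,\,1-i,\,-1-i)^T
\]
obey $u_j^Tu_k=\delta_{jk}$. With $P_j=u_ju_j^T$ and $\Omega,\Gamma>0$, set
\[
A[D]=-\tfrac i2\Omega(P_1-P_2)-\Gamma(1-P_1-P_2).
\]
This symmetric matrix has the form required in Eq.~(\ref{eq:model}), with $H=-{\rm Im}\,A$ and $L=D_0\,{\rm diag}(1,1,0)-{\rm Re}\,A$. A real rotation of the modes makes $H$ diagonal. Since $L_{33}=2\Omega+\Gamma>0$, the matrix $L$ is positive definite for large $D_0$.

The third normal mode is damped and affects the other two only in fifth order, so Eq.~(\ref{eq:rate}) still applies. For $\Omega\tau\to\infty$ it gives $\theta_{11}=\theta_{22}=D_0$ and $\theta_{12}=\theta_{21}=2D_0$, so that $C=4$. At small $\alpha_1=\alpha_2>0$, both single-mode states are stable. A non-lasing third mode can thus produce, with a stationary inversion, the bistability usually attributed to population pulsations \cite{Zhukovsky}.

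\paragraph{Conclusion}
We obtained the exact two-frequency state of linearly coupled doublets and a necessary and sufficient condition for its existence, for arbitrary spatial profiles and pump strength. The effect of the coupling depends on the inversion lifetime. With a slow inversion it leaves the hole burning unchanged and can only delay the second line. With a fast inversion it generically converts bistability into stable coexistence near threshold.

These results assume isolated doublets and a flat gain without amplitude-phase coupling. Dynamical stability has been established only near the two-mode threshold. Far above it, we proved existence and uniqueness of the two-frequency state, and its stability against relaxation oscillations remains open. Since Eq.~(\ref{eq:main}) needs only the passive modes and the uncoupled solution, it can be applied directly when $\epsilon({\bf r})$ is designed for single- or dual-frequency operation.

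\end{document}
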